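\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cost}{\operatorname{cost}}

\title{The diameter of random planar maps\\ with prescribed vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniform planar map with $N$ vertices of prescribed even degrees, all at least $4$. It is the dual of a uniform bipartite map with prescribed face degrees. We prove that its diameter is at most of order $N^{1/4}$, with an exponential tail that does not depend on the degrees. This establishes, in a stronger form, the conjectured bound $n^{1/4}$ in terms of the number $n$ of edges. We also show that the order $N^{1/4}$ is attained exactly when the second moment of the degrees is comparable to the square of their mean. The proofs use a counting identity for forests, which turns the peeling of the map into an explicit mixture of kernels, one for each face.
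\end{abstract}

\section{Introduction}

This paper deals with distances in a random planar map whose vertex degrees are fixed in advance. Let $k_1,\dots,k_N$ be positive integers, and let $M$ be uniform among the rooted planar maps with $N$ faces of degrees $2k_1,\dots,2k_N$. The dual map $M^\dagger$ is then uniform among the maps with $N$ vertices of these degrees. Its graph distance counts the edges that one must cross to go from one face of $M$ to another. We set
\[
n=\sum_i k_i,\qquad \sigma^2=\sum_i k_i^2,
\]
so that both maps have $n$ edges.

\begin{center}Except in Section \ref{sec:two}, $k_i\ge2$ for every $i$.\end{center}

\paragraph*{The diameter of the dual.}
The size of $M$ is well understood. Marzouk \cite{Mar} proved that its distances are of order $\sigma^{1/2}$, which can lie anywhere between $n^{1/4}$ and $n^{1/2}$. Uniform bounds on its diameter are given in \cite{Diam}. Large faces thus stretch $M$, but they are shortcuts in $M^\dagger$. An $n^{1/4}$ upper bound for the diameter of the dual is conjectured in \cite{Diam}. Since $N\le n/2$, our first result proves this conjecture.

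\begin{theorem}[Universal bound]\label{thm:upper}
There are constants $C,c>0$ such that, for every degree sequence and every $x\ge0$,
\[
\P\big(\diam(M^\dagger)>xN^{1/4}\big)\le C\exp(-cx).
\]
\end{theorem}

Faces of degree two subdivide the edges of $M^\dagger$, so they cannot be allowed without restriction. Corollary \ref{cor:two} shows that the bound $n^{1/4}$ survives as long as the other faces account for a positive proportion of $n$.

\paragraph*{Sharpness of the bound.}
The answer depends on the normalized second moment of the degrees,
\[
R=N\sigma^2/n^2\ \ge1 .
\]\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for every degree sequence with $N\ge2$, with probability at least $1-\varepsilon$,
\[
\diam(M^\dagger)\ \ge\ c_\varepsilon\,\sigma^{-3/2}\sum_i k_i^{3/2}\ \ge\ c_\varepsilon N^{1/4}R^{-3/4}.
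\]
\item[(ii)] Along degree sequences such that $R\to\infty$, the ratio $\diam(M^\dagger)/N^{1/4}$ tends to $0$ in probability.
\end{enumerate}
\end{theorem}

The second inequality in (i) is Jensen's inequality. Taking all the degrees equal gives the following consequence.

\begin{corollary}[Regular maps]
For every $\varepsilon>0$ there is $c>0$ such that, for all $k\ge2$ and $N\ge2$, a uniform rooted $2k$-regular planar map with $N$ vertices has diameter between $cN^{1/4}$ and $N^{1/4}/c$ with probability at least $1-\varepsilon$.
\end{corollary}

\paragraph*{Earlier work on dual distances.}
For triangulations, Curien and Le Gall \cite{CLG} showed that dual and primal distances are asymptotically proportional. For Boltzmann maps with heavy-tailed face degrees, dual distances were studied by Budd and Curien \cite{BC}, and then in \cite{BBCK,BCM,Kam}. These works fix a weight sequence with regularly varying tails.

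They rely on the peeling process \cite{Wat,Ang} in the form due to Budd \cite{Bud}, and so do we. The peeling of the dual by layers comes from \cite{BC}, and an interpolated height similar to our mean height appears in \cite{BCM}. The harmonic functions $u$ and $h$ below are Budd's, as is the observation that the negative jumps of the perimeter walk of a Boltzmann map are determined by its positive jumps. Our contribution is an exact counterpart for prescribed degrees (Proposition \ref{prop:kernel}), together with estimates that require no regularity of the degrees.

\paragraph*{A resemblance to looptrees.}
Curien and Kortchemski \cite{CK} replace each vertex of a plane tree by a loop. They read distances in the resulting looptree as sums over the jumps of the {\L}ukasiewicz path, and they compute with these sums because a typical point descends from a uniform position on each loop.

Our argument resembles theirs in these two respects. We bound dual distances by a sum over the jumps of a path, here the perimeter of the unexplored region. We then find the law of these jumps from a counting identity for forests, which can be read as opening one loop of a looptree at a time and using the uniform position of a marked leaf. Each face turns out to contribute its own kernel, and the inverse of the perimeter is superharmonic for all these kernels at once. This is what makes the bounds uniform.

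\paragraph*{Outline.}
Section \ref{sec:def} defines the exploration and computes its transitions. Section \ref{sec:prop} estimates the time that the perimeter spends at each scale. The two theorems are proved in Section \ref{sec:diam}. We write $A\lesssim B$ when $A\le CB$ for a universal constant $C$, and $A\lesssim_a B$ when $C$ may depend on $a$.

\section{Exploring the dual map}\label{sec:def}

We first count looptrees, and then use these counts to describe a breadth-first exploration of $M^\dagger$.

\subsection{Forests and looptrees}

For a finite set $S$ of face labels and an integer $p\ge0$, put
\[
e(p,S)=p+\sum_{i\in S}k_i,\qquad v(p,S)=1+p+\sum_{i\in S}(k_i-1).
\]
Let $f(p,S)$ be the number of sequences of $p$ plane trees whose internal vertices are labelled by $S$, vertex $i$ having $k_i$ children. We picture such a forest as a root loop carrying $p$ looptrees. It has $e=e(p,S)$ vertices and $v-1$ leaves, where $v=v(p,S)$. The cycle lemma for its {\L}ukasiewicz path \cite[Chapter 6]{Pit} gives
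\begin{equation}\label{eq:f}
f(p,S)=p\,\frac{(e-1)!}{(v-1)!}\qquad(p\ge1).
\end{equation}
Also $f(0,\varnothing)=1$, and $f(0,S)=0$ for $S\ne\varnothing$. We shall use the two identities
\begin{align}
\sum_{T\subset S}f(j,T)\,f(j',S\setminus T)&=f(j+j',S),\label{eq:concat}\\
\frac{f(j,T)}{v(j,T)}&=\frac{j}{j+k_i}\,f(j+k_i,T\setminus\{i\})\qquad(i\in T).\label{eq:open}
\end{align}
The first expresses concatenation. The second follows from \eqref{eq:f}, and it describes the opening of loop $i$. Replace this loop by a marked leaf and move its $k_i$ looptrees to the root loop. In a uniform forest, a uniform leaf lies in each of the $j+k_i$ looptrees with the same probability, and here it must lie in one of the first $j$.

\begin{lemma}[Splitting a forest]\label{lem:split}
Let $r\ge1$ and $e(r,S)\ge2$, and set $\delta=1/(e(r,S)-1)$. For $0\le j\le r-1$, $r'=r-1-j$ and $T\subset S$, define
\[
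\pi(T)=\frac{f(j,T)\,f(r',S\setminus T)}{v(j,T)\,f(r,S)} .
\]
Then, for $i\in S$,
\[
\sum_{T\ni i}\pi(T)=\delta\,\frac{j(r-1+k_i)}{r(j+k_i)},\qquad
\sum_{T}\pi(T)=\frac{\delta}{r(j+1)}\Big(r(r-1)+r'\sum_{i\in S}\frac{k_i(k_i-1)}{j+k_i}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:f},
\begin{equation}\label{eq:ratios}
\frac{f(r-1+k_i,S\setminus\{i\})}{f(r,S)}=\delta\,\frac{r-1+k_i}{r},\qquad
\frac{f(r-1,S)}{f(r,S)}=\delta\,\frac{r-1}{r}\Big(r+\sum_{i\in S}(k_i-1)\Big).
\end{equation}
The first formula follows from \eqref{eq:open}, \eqref{eq:concat} and \eqref{eq:ratios}. For the second, multiply $\pi(T)$ by $v(j,T)=1+j+\sum_{i\in T}(k_i-1)$ and sum over $T$. By \eqref{eq:concat},
\[
\frac{f(r-1,S)}{f(r,S)}=(1+j)\sum_T\pi(T)+\sum_{i\in S}(k_i-1)\sum_{T\ni i}\pi(T).
\]
It remains to substitute and to use $(r-1)(j+k)-j(r-1+k)=kr'$.
\end{proof}

\subsection{Peeling by layers}

Let $\cM(p,S)$ be the set of rooted planar maps whose root face has degree $2p$ and whose other faces, called inner faces, are labelled by $S$, face $i$ having degree $2k_i$. The set $\cM(0,\varnothing)$ consists of a single vertex. A map of $\cM(p,S)$ has $e=e(p,S)$ edges and $v=v(p,S)$ vertices. Put
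\[
u(p)=4^{-p}\binom{2p}{p},\qquad h(p)=p\,u(p),\qquad \beta(S)=\prod_{i\in S}\binom{2k_i-1}{k_i},
\]
and let $h$ vanish on the negative integers. Tutte's formula \cite{Tut} states that $\#\cM(p,S)=p\binom{2p}{p}\beta(S)(e-1)!/v!$ for $p\ge1$. Therefore
\begin{equation}\label{eq:tutte}
\#\cM(p,S)=4^pu(p)\,\beta(S)\,\frac{f(p,S)}{v(p,S)}\qquad(p\ge0).
\end{equation}
The link with forests is explained bijectively in \cite{BDG}. We label the faces of $M$ uniformly at random, consistently with their degrees, and we condition on the label of the root face. Then $M$ is uniform in one of the sets $\cM(p,S)$.

A \emph{hole} is a map of some $\cM(p,S)$ with a \emph{height} attached to each of the $2p$ edge-sides of its root face. The first hole is $M$, with all heights equal to $0$. In every hole the heights will take at most two values $\ell$ and $\ell+1$, and the sides of minimal height $\ell$ will form an arc.

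To peel a hole with $p\ge1$, we delete the edge that carries the first side of this arc (the root side if all heights are equal). There are two cases.
\begin{itemize}
\item \emph{Discovery.} The other side of the edge lies in an inner face $i$. The hole has one child, which belongs to $\cM(p+k_i-1,S\setminus\{i\})$. Its $2k_i-1$ new sides receive height $\ell+1$. This step has cost $\min(1,k_i/p)$.
\item \emph{Split.} The other side also lies in the root face. The hole has two children, whose half-perimeters add up to $p-1$, and their sides keep their heights. The step to a child of half-perimeter $p-1-j$ has cost $(j+1)/p$.
\end{itemize}
The children are rooted by some fixed rule and are peeled in turn. Edge deletion is a bijection, and the uniform law on $\cM(p,S)$ is invariant under moving the root along the root face. Hence, given the outcomes of the steps made so far, the current holes are independent and uniform.

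Let $\cost(H)$ be the sum of the costs of the steps leading from $M$ to a hole $H$.

\begin{lemma}[Distances and jumps]\label{lem:cost}
The height of a side is the distance in $M^\dagger$ from the root face to the face of $M$ containing this side. Moreover, with $\max\varnothing=0$,
\[
\diam(M^\dagger)\le4+2\max\{\cost(H):H\text{ has at least two inner faces}\}.
\]
\end{lemma}

\begin{proof}
A dual path from the root face of $M$ can reach the inner faces of a hole only through a side of the root face of this hole. By induction, a face discovered when the minimal height is $\ell$ is therefore at distance exactly $\ell+1$.

A discovery raises the mean height of the sides by at most $\min(1,k_i/p)$. Removing a fraction $(j+1)/p$ of the sides changes it by at most $(j+1)/p$. So the minimal height $\ell$ of a hole $H$ is at most $\cost(H)$.

Suppose that $M$ has at least two inner faces, the other case being trivial. Every inner face is either discovered in a hole $H$ with at least two inner faces, or becomes the only inner face of a child of such a hole. In the second case it shares an edge with the root face of this child. In both cases its distance to the root face of $M$ is at most $\cost(H)+2$.
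\end{proof}

\subsection{The perimeter process}

Consider a uniform hole with a mark, which is either a given inner face $\star$ of degree $2m$, or a uniform vertex. In the second case we set $m=0$. We follow the successive holes containing the mark, and we stop if $\star$ is discovered. After $t$ steps, let $P_t$ be the half-perimeter and let $S_t$ be the set of unmarked inner faces.

A face that leaves $S_t$ at a split is said to be \emph{swallowed}. A split is \emph{forward} if the marked hole loses the peeled side and the sides that follow it, and \emph{backward} otherwise.

For $k\ge2$, define a measure $\nu_k$ on $\mathbb Z$ and a kernel $Q_k$ by
\[
\nu_k(k-1)=\frac1{2u(k)},\qquad \nu_k(-1-j)=\frac{k(k-1)\,u(j)}{2(j+1)(j+k)}\quad(j\ge0),
\]
\[
Q_k(p,p')=\nu_k(p'-p)\,\frac{h(p')}{h(p)} .
\]
Let $u_0=u$, and $u_m(p)=h(p)/(p+m)$ for $m\ge2$. In all that follows we use the notation
\[
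r=p+m,\qquad j=p-1-p'\quad\text{when }0\le p'<p .
\]
For such $p'$, set
\[
B_m(p,p')=\frac{(r-1)\,u(j)\,u_m(p')}{2(j+1)\,u_m(p)} .
\]

\begin{proposition}[Transitions]\label{prop:kernel}
Condition on the past and on $(P_t,S_t)=(p,S)$, with $p\ge1$ and $e(r,S)\ge2$. Set $\delta=\delta_t=1/(e(r,S)-1)$.
\begin{enumerate}
\item[(i)] A given inner face of degree $2k$, marked or not, is discovered with probability $\delta\,Q_k(p,p+k-1)$.
\item[(ii)] A split with $P_{t+1}=p'$ occurs with probability
\[
\delta\Big(B_m(p,p')+\sum_{i\in S}Q_{k_i}(p,p')\Big).
\]
Given $(P_{t+1},S_{t+1})$, it is forward with probability $1/2$.
\item[(iii)] A given face $i\in S$ is swallowed with probability
\[
\delta\sum_{j=0}^{p-1}\frac{u(j)\,u_m(p')}{2u_m(p)}\cdot\frac{j(r-1+k_i)}{r(j+k_i)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A discovery does not change the number of vertices, so its probability does not depend on the mark. Then (i) follows from \eqref{eq:tutte}, the first ratio in \eqref{eq:ratios} and $\binom{2k-1}{k}=4^ku(k)/2$.

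By \eqref{eq:tutte} and \eqref{eq:open}, the number of marked maps with parameters $(p,S)$ is $4^pu_m(p)\beta(S)f(p+m,S)$, up to a factor that depends only on $m$. A forward split whose unmarked child lies in $\cM(j,T)$ therefore has probability
\[
\frac{u(j)\,u_m(p')}{4u_m(p)}\,\pi(T),
\]
with $\pi$ as in Lemma \ref{lem:split}. The same holds for a backward split. We sum over $T$ using that lemma, and we note that $(p'+m)u_m(p')=h(p')$ and $r\,u_m(p)=h(p)$.
\end{proof}

\section{Properties of the perimeter process}\label{sec:prop}

Our aim in this section is to bound the expected cost of losing a fixed fraction of the faces (Proposition \ref{prop:phase}).

\subsection{More on the kernels}

Since $u(p)\asymp(p+1)^{-1/2}$, we have, for $0\le p'<p$,
\begin{gather}
Q_k(p,p+k-1)\asymp\sqrt{\frac{k(p+k)}{p}},\qquad
Q_k(p,p')\asymp\frac{k^2}{(j+1)^{3/2}(j+k)}\sqrt{\frac{p'}{p}},\label{eq:Q}\\
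\frac{u_m(p')}{u_m(p)}\lesssim\sqrt{\frac{p}{p'+1}} .\label{eq:um}
\end{gather}
Write $\cL_k\varphi(p)=\sum_{p'\ge1}Q_k(p,p')(\varphi(p')-\varphi(p))$.

\begin{lemma}[Superharmonic functions]\label{lem:harm}
For $k\ge2$ and $p\ge1$,
\begin{equation}\label{eq:inv}
\sum_{p'\ge1}Q_k(p,p')\Big(\frac1{p'}-\frac1p\Big)=-\frac{\nu_k(-p)}{h(p)} .
\end{equation}
Consequently $\cL_k\varphi\le0$ whenever $\varphi(p)$ is a concave nondecreasing function of $1/p$. For $\psi_q(p)=q/(q+p)$ with $q>0$, we have more precisely
\begin{equation}\label{eq:psi}
\cL_k\psi_q(p)\le-\sum_{p'\ge1}Q_k(p,p')\,\frac{q^2(p'-p)^2}{(q+p)^2(q+p')\,p'} .
\end{equation}
\end{lemma}

\begin{proof}
The probabilities in (i) and (ii) of Proposition \ref{prop:kernel} add up to $1$. Apply this with $m=2$, first when $S$ is empty and then when $S$ consists of one face of degree $2k$. Comparing the two identities shows that $Q_k(p,\cdot)$ has mass $k$. In other words, $\sum_x\nu_k(x)h(p+x)=k\,h(p)$ for $p\ge1$.

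Now $h(y+1)-h(y)$ equals $u(y)/2$ for $y\ge0$ and vanishes for $y<0$. Subtracting the identities at $p+1$ and $p$ gives $\sum_{x\ge-p}\nu_k(x)u(p+x)=k\,u(p)$, which is \eqref{eq:inv}.

The second claim follows by bounding $\varphi$ by its tangent in the variable $1/p$. For $\psi_q$, the gap between the tangent and the function is exactly the fraction in \eqref{eq:psi}.
\end{proof}

Three functions of the state govern the process:
\[
\omega=\frac{p+m}{\sqrt p},\qquad
\gamma=p^{-3/2}\sum_{i\in S}k_i\min(k_i,p),\qquad
\chi=p^{-1}\sum_{i\in S}k_i\min(k_i,p)^{1/2}.
\]
Informally, $\omega$ is the rate at which the exploration uses up the hole, $\gamma$ is the rate at which the unmarked faces make the perimeter change scale, and $\chi$ is the rate at which they generate cost.

\begin{lemma}[One step]\label{lem:step}
In the setting of Proposition \ref{prop:kernel}:
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{p'<p}B_m(p,p')\,\frac{j+1}{p}\Big(\frac{p}{p'+1}\Big)^{1/4}\lesssim\omega$.
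\item[(b)] Each face of $S$ is swallowed with probability $\lesssim\delta\sqrt p$. It is swallowed or discovered with probability $\gtrsim\delta\sqrt p$.
\item[(c)] The expected cost of the step is $\lesssim\delta(\omega+\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with a beta integral gives $\sum_{j<p}(j+1)^{-1/2}(p/(p'+1))^{3/4}\lesssim\sqrt p$. Together with \eqref{eq:um}, this proves (a). It also proves the upper bound in (b), because $j(r-1+k)\le r(j+k)$.

For the lower bound in (b), a face with $k\ge p/8$ is discovered with probability $\gtrsim\delta\sqrt p$ by \eqref{eq:Q}. If $k<p/8$, then each term with $p/4\le j\le p/2$ in the sum of Proposition \ref{prop:kernel}(iii) is $\gtrsim p^{-1/2}$.

For (c), the kernel $B_m$ and the discovery of $\star$ contribute $\lesssim\delta\omega$, by (a) and \eqref{eq:Q}. Again by \eqref{eq:Q}, the kernel $Q_k$ contributes at most a constant times $\delta$ times
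\[
\sqrt{\frac{k(p+k)}p}\,\min\Big(1,\frac kp\Big)+\frac{k}{p}\sum_{j<p}\frac{k}{(j+1)^{1/2}(j+k)}\ \lesssim\ \frac kp\min(k,p)^{1/2}.\qedhere
\]
\end{proof}

For a stopping time $\zeta$ and a function $g$ of the state, we write
\[
I_\zeta[g]=\sum_{t<\zeta}\delta_t\,g(P_t,S_t).
\]
Every step deletes an edge, so all our stopping times are bounded.

\subsection{Time spent at a given scale}

In the rest of this section the mark is a face, so that $P_t\ge1$. We start from a uniform hole with at most $L$ inner faces. Fix $a\in(0,1)$ and $b\ge\max(1,aL)$. Let $\tau$ be the first time at which $\star$ has been discovered or the marked hole has at most $b$ inner faces. We write $I=I_\tau$.

\begin{lemma}[Occupation bounds]\label{lem:green}
We have $\E I[\omega]\lesssim_a1$. Moreover, for every real $q\ge1$,
\begin{equation}\label{eq:green}
\E I\big[\gamma\,\one_{\{q\le P<2q\}}\big]\lesssim_a1,\qquad
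\E I\Big[\one_{\{P\le2q\}}P^{-1/2}\sum_{i\in S:\,k_i\ge q}k_i\Big]\lesssim_a1 .
\end{equation}
The expected number of steps $t<\tau$ with $P_t\le2q$ that discover a face $i\in S_t$ with $k_i\ge q$ is also $\lesssim_a1$.
\end{lemma}

\begin{proof}
Before $\tau$ we have $|S_t|\ge b/2$. At most $L$ faces can leave $S_t$, so Lemma \ref{lem:step}(b) gives $b\,\E I[\sqrt P]\lesssim L$. The face $\star$ is discovered at most once, so \eqref{eq:Q} gives $\E I[m/\sqrt P]\lesssim1$. This proves the first claim.

Consider $\psi_q(P_t)\in[0,1]$, set to $0$ once $\star$ is discovered. For $p'<p$ we have $\psi_q(p')-\psi_q(p)\le(j+1)/p$. By Lemma \ref{lem:step}(a), the kernel $B_m$ thus contributes at most $C\delta\omega$ to its drift. Let $D_k(p)$ be the sum in \eqref{eq:psi}. Summing the drifts up to time $\tau$, we obtain
\[
\E I\Big[\sum_{i\in S}D_{k_i}(P)\Big]\le1+C\,\E I[\omega]\lesssim_a1 .
\]

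Suppose that $p\le2q$ and $k\ge q$, and take $p'=p+k-1$. The fraction in \eqref{eq:psi} is then bounded below, so $D_k(p)\gtrsim Q_k(p,p+k-1)\gtrsim k/\sqrt p$. This gives the last claim and the second bound in \eqref{eq:green}.

Suppose now that $q\le p<2q$ and $p\ge2$. There are $\gtrsim p$ values of $j$ with $p/4\le j+1\le p/2$. For each of them the fraction is bounded below, and $Q_k(p,p')\gtrsim k\min(k,p)p^{-5/2}$. Hence $\sum_{i\in S}D_{k_i}(p)\gtrsim\gamma$, which gives the first bound in \eqref{eq:green}. The remaining case $p=q=1$ is covered by the second bound.
\end{proof}

\subsection{The cost of losing a fraction of the faces}

Let $\cC$ be the total cost of the steps $t<\tau$. Write $\sigma(S)^2=\sum_{i\in S}k_i^2$, and set
\[
s^2=P_0^2+\sigma(S_0)^2,\qquad K=\sum_{i\in S_0}k_i .
\]
By the Cauchy--Schwarz inequality, $K\le s\sqrt L$.

\begin{proposition}[Expected cost]\label{prop:phase}
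We have $\E\,\cC\lesssim_aL^{1/4}$. More precisely, for $0<\eta'<\eta\le1/2$,
\begin{equation}\label{eq:phase}
\E\,\cC\lesssim_a\Big(\eta^{1/4}+\frac1{\log(\eta/\eta')}\Big)L^{1/4}+\log(2L)+\eta'^{-3/2}\Big(\frac Ks\Big)^{1/2}.
\end{equation}
\end{proposition}

The idea is that the perimeter climbs quickly to the scale $s$ and then rarely falls far below it. If something goes wrong, we start again.

\begin{proof}
By Lemmas \ref{lem:step}(c) and \ref{lem:green}, the expected cost up to a stopping time $\zeta\le\tau$ is $\lesssim_a1+\E I_\zeta[\chi]$. Let $\rho$ be the first time with $P_t\ge\eta s$, let $\rho'$ be the first time with $\sigma(S_t)<s/2$, and put $\zeta=\min(\rho,\rho',\tau)$.

\medskip\noindent\textsc{First step: the cost of the climb.}
Let $t<\zeta$ and $(p,S)=(P_t,S_t)$. Then $p\le\sigma(S)$, so $\min(k_i,p)\ge k_ip/\sigma(S)$ for $i\in S$. It follows that $\gamma\ge\sigma(S)/\sqrt p$, and hence
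\begin{equation}\label{eq:climb}
\sqrt p\le2\gamma\,p/s .
\end{equation}
Summing \eqref{eq:green} over the dyadic $q<\eta s$, we get
\begin{equation}\label{eq:short}
\E I_\zeta[\sqrt P]\lesssim_a\eta .
\end{equation}

Write $\chi=\chi_{\le}+\chi_{>}$, according to whether $k_i\le p$ or $k_i>p$. By H\"older's inequality and \eqref{eq:climb},
\[
\chi_\le\le L^{1/4}\gamma^{3/4}p^{1/8}\lesssim L^{1/4}\gamma\,(p/s)^{1/4}.
\]
The same dyadic summation gives $\E I_\zeta[\chi_\le]\lesssim_a\eta^{1/4}L^{1/4}$.

Next, $\chi_>\le\gamma$. Put $q_0=s/(4L^{3/2})$. The dyadic scales between $q_0$ and $s$ contribute $\lesssim_a\log(2L)$ to $\E I_\zeta[\chi_>]$. To treat $p<q_0$, note that some face of $S$ has $k_i\ge s/(2\sqrt L)=2Lq_0$. The faces with $k_i\ge q_0$ therefore carry at least half of $\sum_{i\in S}k_i$. By the second bound in \eqref{eq:green}, the times with $P_t<q_0$ contribute $\lesssim_a1$. Altogether,
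\[
\E I_\zeta[\chi]\lesssim_a\eta^{1/4}L^{1/4}+\log(2L).
\]

\medskip\noindent\textsc{Second step: the climb rarely fails.}
Say that the climb fails if $\rho'<\min(\rho,\tau)$. In this case $P_0<\eta s$, so $\sigma(S_0)^2\ge3s^2/4$. Hence the sum of $k_i^2$ over the faces lost in the steps $t<\zeta$ exceeds $s^2/2$. None of these steps discovers a face with $k_i\ge\eta s$, for this would give $\rho\le\rho'$.

At each step, a face is swallowed, or discovered while $k_i\le P_t$, with probability $\lesssim\delta_t\sqrt{P_t}$. By \eqref{eq:short}, such faces contribute $\lesssim_a\eta s^2$ to the expectation of the sum. For each dyadic $q<\eta s$, Lemma \ref{lem:green} shows that the faces discovered while $P_t<k_i$ with $k_i\in[q,2q)$ contribute $\lesssim_aq^2$. By Markov's inequality, the climb fails with probability $\lesssim_a\eta$.

\medskip\noindent\textsc{Third step: after the climb.}
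Suppose that $\zeta=\rho<\tau$. We run the process until $\tau$, or until $P_t<\eta's$. If the second event comes first, we speak of a fall.

As long as $p\ge\eta's$, the Cauchy--Schwarz inequality gives
\[
\chi\le K^{1/2}s/p\le\eta'^{-3/2}(K/s)^{1/2}\sqrt p .
\]
The expected cost of this stage is therefore $\lesssim_a1+\eta'^{-3/2}(K/s)^{1/2}$.

Let $\varphi(p)=\log(1+\eta s/p)$, set to $0$ once $\star$ is discovered. Lemma \ref{lem:harm} gives $\cL_k\varphi\le0$. For $1\le p'<p$,
\[
\varphi(p')-\varphi(p)\le\log\frac p{p'}\lesssim\frac{j+1}p\Big(\frac p{p'+1}\Big)^{1/4}.
\]
So the drift of $\varphi(P_t)$ is at most $C\delta_t\omega$, by Lemma \ref{lem:step}(a). Now $\varphi(P_\rho)\le\log2$, while $\varphi\ge\log(\eta/\eta')$ at a fall. A fall thus has probability $\lesssim_a1/\log(\eta/\eta')$.

\medskip\noindent\textsc{Conclusion.}
Keep $L$ and $b$ fixed, and let $c_*$ be the largest value of $\E\,\cC$ over the finitely many starting states that can be reached from the given one, itself included. Apply the Markov property at a failure or a fall. From each of these states, with its own values of $K$ and $s$,
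\[
\E\,\cC\le C_a\Big(\eta^{1/4}L^{1/4}+\log(2L)+\eta'^{-3/2}(K/s)^{1/2}\Big)+C_a\Big(\eta+\frac1{\log(\eta/\eta')}\Big)c_* .
\]
Choose $\eta$ and $\eta'$, depending only on $a$, so that the coefficient of $c_*$ is at most $1/2$. Since $K/s\le\sqrt L$, this gives $c_*\lesssim_aL^{1/4}$. Inserting this bound in the last display, with general $\eta$ and $\eta'$, yields \eqref{eq:phase}.
\end{proof}

\section{The diameter of the dual map}\label{sec:diam}

We now pass from the marked hole to the whole map.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $d\ge0$, say that a hole has \emph{class} $d$ if its number of inner faces lies in $(2^d,2^{d+1}]$. Let $H$ be a uniform hole of class $d$. Its descendants of class $d$ form a single line, since two disjoint ones would have too many faces. Let $T(H)$ be the total cost of the steps along this line.

Mark a uniform inner face of $H$. Given the map, each member of the line contains the mark with probability more than $1/2$. By Proposition \ref{prop:phase} with $a=1/2$, $b=2^d$ and $L=2^{d+1}$,
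\[
\E\,T(H)\le2\,\E\,\cC\lesssim2^{d/4}.
\]
This holds for every hole of class $d$, and each step costs at most $1$. Markov's inequality and the strong Markov property then provide a constant $C_1$ such that
\[
\P\big(T(H)>C_12^{d/4}y\big)\le2^{-\lfloor y\rfloor}\qquad(y\ge0).
\]

In the exploration of $M$, call a hole \emph{first in its class} if it has no parent in the same class. The holes that are first in class $d$ have disjoint sets of inner faces, so there are at most $N2^{-d}$ of them. Each is uniform given the steps leading to it. Let $T_d$ be the largest value of $T(H)$ among them, with $T_d=0$ if there is none. A union bound shows that, with probability at least $1-2^{1-x}$,
\begin{equation}\label{eq:chain}
T_d\le C_12^{d/4}\big(x+1+2\log_2(N2^{-d})\big)\qquad\text{for all $d$ such that }2^d<N .
\end{equation}

Along a line of holes the class can only decrease. On the event \eqref{eq:chain}, every hole with at least two inner faces thus has cost at most $\sum_{d:\,2^d<N}(1+T_d)\lesssim(1+x)N^{1/4}$. Lemma \ref{lem:cost} completes the proof.
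\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Since $R\le N$, we have $N\to\infty$. Fix $a\in(0,1)$, mark a uniform inner face of $M$, and take $L=N$ and $b=aN$.

At most one face has $k_i^2>\sigma^2/2$. With probability $1-o(1)$ it is not the marked one, and then $s^2\ge\sigma^2/2$. In that case
\[
(K/s)^{1/2}\lesssim(n/\sigma)^{1/2}=(N/R)^{1/4}=o(N^{1/4}).
\]
We apply Proposition \ref{prop:phase} given the label of the mark. Letting $R\to\infty$, then $\eta'\to0$, and finally $\eta\to0$, we find $\E\,\cC=o(N^{1/4})$.

A hole with more than $aN$ inner faces contains the mark with conditional probability at least $a$. The largest cost of such a hole therefore has expectation at most $a^{-1}\E\,\cC=o(N^{1/4})$.

On the event \eqref{eq:chain}, the rest of any line of holes with at least two inner faces costs at most
\[
1+\sum_{d:\,2^d\le aN}(1+T_d)\lesssim\big(x+1+\log(1/a)\big)(aN)^{1/4}.
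\]
We choose $x$ large and then $a$ small, and conclude with Lemma \ref{lem:cost}.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Set $\Lambda=\sum_ik_i^{3/2}$ and $\Theta=\Lambda\sigma^{-3/2}$. Let $\eta>0$ be small. Since $\diam(M^\dagger)\ge1$, we may assume that $\Theta\ge\eta^{-2}$. We shall show that $\diam(M^\dagger)\gtrsim\eta\Theta$ with probability $1-O(\eta)$.

Mark a uniform vertex of $M$. Call $\sum_{i\in S}k_i^{3/2}$ the weight of a set $S$. Every $k_i$ is at most $\sigma$, so $P_0\le\sigma$ and $S_0$ has weight at least $3\Lambda/4$. Let $\zeta$ be the first time $t$ at which one of the following occurs:
\[
P_t>3\sigma,\qquad \sum_{t'<t}\delta_{t'}\ge\eta\,\sigma^{-1/2},\qquad S_t\text{ has weight less than }\Lambda/4 .
\]
For $t<\zeta$ the hole has at least $\Lambda/(4\sqrt\sigma)=\Theta\sigma/4$ edges, so $\delta_t\lesssim\eta\sigma^{-1/2}$. Hence
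\begin{equation}\label{eq:clock}
I_\zeta[\sqrt P]\lesssim\eta .
\end{equation}

\medskip\noindent\textsc{First step: the perimeter stays below $3\sigma$.}
Let $k\le p$. By \eqref{eq:Q}, $\sum_{p'\ge1}Q_k(p,p')(p'-p)^2/p'\lesssim k^2/\sqrt p$. Combining \eqref{eq:inv} with the identity
\[
p'-p=\frac{(p'-p)^2}{p'}-p^2\Big(\frac1{p'}-\frac1p\Big),
\]
and using $\nu_k(-p)\lesssim k^2p^{-5/2}$, we obtain
\[
\sum_{p'}Q_k(p,p')(p'-p)\lesssim\frac{k^2}{\sqrt p},\qquad
\sum_{p'}Q_k(p,p')(p'-p)^2\lesssim k^2\sqrt p .
\]

Let $\varphi(p)=((p-2\sigma)^+)^2$. It cannot increase in a step starting from $p\le\sigma$, nor under the kernel $B_0$. For $p>\sigma$, the last display and Taylor's formula give $\sum_{i\in S}\cL_{k_i}\varphi(p)\lesssim\sigma^2\sqrt p$. By \eqref{eq:clock}, $\E\varphi(P_\zeta)\lesssim\eta\sigma^2$. Thus $P_\zeta\le3\sigma$ with probability $1-O(\eta)$.

\medskip\noindent\textsc{Second step: many sides are created.}
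By Lemma \ref{lem:step}(b) and \eqref{eq:clock}, the faces swallowed in the steps $t<\zeta$ have weight at most $\Lambda/4$, with probability $1-O(\eta)$. We work on this event and on $\{P_\zeta\le3\sigma\}$. Let $X$ be the sum of $k_i-1$ over the faces discovered in these steps.

If $\zeta$ is caused by the third condition, the discovered faces have weight at least $\Lambda/4$. Then $X\ge\Lambda/(8\sqrt\sigma)=\Theta\sigma/8$.

Otherwise $\zeta$ is caused by the second condition. Since $Q_k(p,p+k-1)\gtrsim\sqrt k$, the compensator $\widehat X$ of $X$ then satisfies $\widehat X\gtrsim\eta\sigma^{-1/2}\Lambda=\eta\Theta\sigma$. The increments of $X$ lie in $[0,\sigma]$, so $\exp((0.6\widehat X-X)/\sigma)$ is the terminal value of a supermartingale started at $1$. Therefore
\[
\P(\widehat X\ge y,\ X\le y/2)\le\exp\big(-y/(10\sigma)\big).
\]
As $\eta\Theta\ge1/\eta$, we conclude that $X\gtrsim\eta\Theta\sigma$ with probability $1-O(\eta)$.

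\medskip\noindent\textsc{Third step: many layers are needed to remove them.}
The sum of $j+1$ over the splits made before $\zeta$ equals $X+P_0-P_\zeta$. On the above events it is $\gtrsim\eta\Theta\sigma$, provided that $\eta$ is small. Each term is at most $3\sigma$. Given the process $(P_t,S_t)$, the splits are forward independently with probability $1/2$. By Chebyshev's inequality, with probability $1-O(\eta)$, the forward splits account for at least a quarter of the sum.

Consider the steps made while the minimal height has a given value $\ell$. At the first of them there are at most $6\sigma$ sides of height $\ell$, and this number never increases. A forward split, unless it is the last of these steps, removes $2(j+1)$ such sides. So the forward splits among these steps contribute at most $6\sigma$ to the sum.

The minimal height must therefore take $\gtrsim\eta\Theta$ distinct values. By Lemma \ref{lem:cost} these values are distances in $M^\dagger$, and the proof is complete.
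\end{proof}

\subsection{Application to maps with faces of degree two}\label{sec:two}

We finally allow $k_i=1$. Let $n'$ be the sum of the $k_i$ that are at least $2$.

\begin{corollary}\label{cor:two}
There are constants $C,c>0$ such that, whenever $n'\ge2$ and $x\ge0$,
\[
\P\Big(\diam(M^\dagger)>x\,\frac n{n'}\,n'^{1/4}\Big)\le C\exp(-cx).
\]
\end{corollary}

\begin{proof}
Re-root $M$ at a uniform corner among the $2n'$ corners of the faces of degree at least $4$, and collapse the faces of degree two. This gives a uniform map $M'$ with $n'$ edges. It also gives an independent uniform composition of $n$ into $n'$ positive parts, which records the multiplicities of these edges. The map $M^\dagger$ is obtained by replacing each edge of $M'^\dagger$ by a path whose length is its multiplicity.

The sum of $\ell<n'$ given parts is distributed as the $\ell$-th smallest element of a uniform subset of $\{1,\dots,n-1\}$ of size $n'-1$, and the sum of all the parts is $n$. Chernoff's bound holds for sampling without replacement \cite{Hoe}. It shows that, for $y\ge\ell$, the sum of $\ell$ given parts exceeds $8yn/n'$ with probability at most $\exp(-y/4)$.

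Take $x\ge1$ and $y=xn'^{1/4}$. By Theorem \ref{thm:upper}, $\diam(M'^\dagger)\le y$ except with probability $C\exp(-cx)$. We apply the previous estimate to every edge of $M'^\dagger$ and to one geodesic for each pair of its vertices. A union bound over these at most $2n'^2$ paths gives $\diam(M^\dagger)\le24yn/n'$, except with probability $C'\exp(-c'x)$.
\end{proof}

Our argument uses the product form of Tutte's formula, which is specific to even degrees. We leave open the extension of Theorem \ref{thm:upper} to odd degrees.

\end{document}
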